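\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\hh}{\hat{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Open image over global function fields]{An open image theorem for
polynomials over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a polynomial $f$ of degree $d$ over a global function field of
characteristic $p>d$, we study the Galois action on the tree of iterated
preimages of a point. Under conditions satisfied by a general $f$, we show that
the image has finite index in the automorphism group of the tree if and only if
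the number of orbits on the levels is bounded. It follows that, in each such
degree, $100\%$ of monic polynomials over $\F_q[t]$ have iterates whose Galois
groups are of bounded index in the iterated wreath products of $S_d$, and that
the primes dividing any one of their orbits have density zero. The main step is
a bound for the common zeros of two critical orbits. We obtain it by showing
that the Hasse derivatives of these orbits are algebraically independent, unless
the orbits are related by a periodic curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field of characteristic $p$, and let $f\in K[z]$
have degree $d$, where $2\le d<p$. Write $f^n$ for the $n$-fold composite of
$f$. A point $\alpha\in K$ is \emph{postcritical} if $\alpha=f^n(c)$ for some
$n\ge1$ and some critical point $c\in\Kb$. When $\alpha$ is not postcritical,
the sets $f^{-n}(\alpha)$ are the levels of a complete $d$-ary rooted tree $T$.
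The Galois group $G_n$ of $f^n(z)-\alpha$ lies in the $n$-fold wreath product
$[S_d]^n$, and
\[G_\infty=\varprojlim G_n\le\Aut(T).\]
These groups were introduced by Odoni \cite{Od} as a tool for studying the prime
divisors of an orbit. For $a_0\in K$, put
\[P_f(a_0,\alpha)=\{\text{places of $K$ at which some nonzero $f^n(a_0)-\alpha$
vanishes}\}.\]

Hamblen, Jones, and Madhu \cite{HJM} proved that $P_f(a_0,0)$ has Dirichlet
density zero for many $f(z)=z^d+c$ over global fields containing the $d$th roots
of unity. Behind their work stands a stronger expectation, modelled on Serre's
open image theorem: for a typical polynomial over a global field, $G_\infty$
should have finite index in $\Aut(T)$ (see \cite{Jo}). A necessary condition is
that $(f,\alpha)$ be \emph{eventually stable}, meaning that the number of
irreducible factors of $f^n(z)-\alpha$ over $K$ is bounded. Our main result is
that, for general $f$, this condition is sufficient.

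\begin{theorem}\label{main}
Let $K$ be a global function field of characteristic $p$, and let $f\in K[z]$
have degree $d$ with $2\le d<p$. Suppose that
\begin{itemize}
\item[(1)] $f$ has $d-1$ distinct critical points, and $f^n(c)\ne f^n(c')$ for
all $n$ whenever $c\ne c'$ are critical; and
\item[(2)] for any critical points $c,c'$, possibly equal, there is an absolute
value on $\Kb$ for which the orbits of both $c$ and $c'$ are unbounded.
\end{itemize}
Let $\alpha\in K$ have infinite orbit and not be postcritical. Then $G_\infty$
has finite index in $\Aut(T)$ if and only if $(f,\alpha)$ is eventually stable.
In that case $P_f(a_0,\alpha)$ has Dirichlet density zero for every $a_0\in K$.
\end{theorem}

Jones and Levy \cite{JL} conjecture that eventual stability always holds in this
setting, and it is often easy to verify. Suppose that $f$ has good reduction at
a place $w$, that is, integral coefficients and unit leading coefficient, and
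that $\ord_w\alpha=-k<0$. Then $\alpha$ has infinite orbit and is not
postcritical. The roots of $f^n(z)-\alpha$ have valuation $-k/d^n$, so there are
at most $k$ irreducible factors. This gives:

\begin{corollary}\label{pole}
If $f$ satisfies \textup{(1)} and \textup{(2)}, then $G_\infty$ has finite index
in $\Aut(T)$ for every $\alpha\in K$ with a pole at a place of good reduction.
\end{corollary}

For example, Corollary \ref{pole} applies to $f(z)=z^d-dz+t$ and every
$\alpha\in\F_q(t)\setminus\F_q[t]$. Here the critical values are distinct monic
linear polynomials, and $f$ is injective on monic polynomials of any given
positive degree. For the traditional base point $\alpha=0$, all the hypotheses
of Theorem \ref{main} hold for almost every polynomial.

\begin{theorem}\label{most}
Let $q$ be a power of a prime $p>d\ge2$. Among the polynomials
\[f(z)=z^d+a_1z^{d-1}+\dots+a_d,\qquad a_i\in\F_q[t],\quad\deg a_i\le iH,\]
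the proportion with the following properties tends to $1$ as $H\to\infty$. The
Galois group of $f^n(z)$ over $\F_q(t)$ has bounded index in $[S_d]^n$, and
$P_f(a_0,0)$ has Dirichlet density zero for every $a_0\in\F_q(t)$.
\end{theorem}

The closest earlier result is that of Bridy and Tucker \cite{BT}, who
characterize finite index for cubic polynomials, again with eventual stability
among the conditions. They work over function fields of characteristic zero, or
over number fields assuming the $abc$ and Vojta conjectures. In characteristic
$p$, quadratic polynomials were treated by Hindes \cite{Hi} and by Carney,
Hindes, and Tucker \cite{CHT}. Hindes and Jones \cite{HJ} obtained finite index
for a one-parameter family of trinomials in odd prime degree, and surjectivity
for almost all quadratics over $\mathbb{Q}(t)$. As far as we know, Theorem
\ref{most} is the first unconditional open image theorem for a density-one set
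of polynomials of degree at least three over a global field.

The obstacle in higher degree is that different critical orbits may meet
$\alpha$ at the same places, so that their contributions to the discriminant
cancel modulo squares. Bridy and Tucker exclude this by Huang's gcd bound
\cite{Hu}, which assumes Vojta's conjecture, or by a dynamical Andr\'e--Oort
theorem in characteristic zero. We use the following substitute.

\begin{theorem}\label{gcd}
Let $f$ satisfy \textup{(1)} and \textup{(2)}, and let $\alpha\in K$ have
infinite orbit. Let $a,b\in K$ lie in orbits of critical points, with
$f^n(a)\ne f^n(b)$ for all $n$. Then the places at which both $f^n(a)-\alpha$
and $f^n(b)-\alpha$ vanish have total degree $o(d^n)$.
\end{theorem}

By contrast, for nonconstant $a,b\in\F_q[t]$ the degree of
$\gcd(a^n-1,b^n-1)$ is not $o(n)$ \cite{Si}.

These results do not settle the finite index problem. We do not prove eventual
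stability in general, and we expect that condition (2) can be weakened. The
method depends on differentiation, and gives nothing over number fields.

Here is an outline of the proof. In Section \ref{indep} we show that two
critical orbits satisfy no algebraic differential equation unless they are
related by a periodic curve. This parallels the exclusion of Riccati equations
from backward orbits in \cite{HJ}; our use of B\"ottcher coordinates follows
\cite{In,Ng}. In Section \ref{zeros} we show that many common zeros, or many
multiple zeros, would force such an equation. The auxiliary differential
polynomials used there descend from those of Osgood \cite{Os} and from the jet
differentials of \cite{GG}. In Section \ref{max} we turn new simple zeros into
transpositions, as in \cite{GNT,BT}. When $d$ is composite, a transitive group
containing a transposition need not be $S_d$, and we fill this gap by
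equidistribution. Section \ref{count} proves Theorem \ref{most}.

\section{Independence Results}\label{indep}

Finite index, eventual stability and Theorem \ref{gcd} are unaffected by finite
separable extensions of $K$ and by affine changes of coordinate. Until the end
of Section \ref{max} we therefore assume that $f$ is monic, has no $z^{d-1}$
term, and has its critical points in $K$. We assume (2), and that every iterate
of $f$ is injective on the set of critical points. The critical points need not
be simple until Section \ref{max}. We write $a_n=f^n(a)$.

By (2), no critical point is preperiodic. Hence $f$ is not defined over a finite
field, and there is a largest power $\kappa\ge1$ of $p$ with
$f\in K^\kappa[z]$. The critical points are separable over $K^\kappa$, so their
orbits lie in $K^\kappa$.

Fix $t\in K\setminus K^p$, and let $D_i$ be the Hasse derivatives with respect
to $t$. Thus $x\mapsto\sum_i D_i(x)u^i$ is a ring homomorphism sending $t$ to
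$t+u$. The $D_i$ extend to separable extensions and to completions $K_v$. If
$i<p^e$, then $D_i$ is linear over $K_v^{p^e}$, and so $|D_ix|\le C_i|x|$ on
$K_v$. The common kernel of $D_1,\dots,D_{p^e-1}$ is $K_v^{p^e}$.

\subsection{Periodic varieties of jets}
In this subsection $\kappa=1$. The polynomial $\dot f$ obtained by applying
$D_1$ to the coefficients of $f$ is then nonzero, of degree at most $d-2$. The
chain rule gives $D_r(f(x))=F_r(D_0x,\dots,D_rx)$, where $F_0=f(X_0)$ and
\[F_r=f'(X_0)X_r+E_r(X_0,\dots,X_{r-1})\qquad(r\ge1).\]
Here
\begin{equation}\label{chain}
E_1=\dot f(X_0),\qquad
\frac{\partial E_r}{\partial X_{r-1}}=f''(X_0)X_1+\dot f'(X_0)\quad(r\ge2).
\end{equation}
Take two families of variables, ordered as $X_0,Y_0,X_1,Y_1,\dots$, and let $F$
act by these formulas on each family. Then $F$ is a self-map of the affine space
over $\Kb$ on any initial segment of the variables. It is \'etale where
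$f'(X_0)f'(Y_0)\ne0$, and in particular it is dominant.

\begin{lemma}\label{finite}
Let $\Sigma\subset\Kb$ be a finite set such that, for every non-critical $z$, we
have $z\in\Sigma$ if and only if $f(z)\in\Sigma$. Then $\Sigma$ is empty.
\end{lemma}

\begin{proof}
Suppose that $f$ has at least two critical points. Every fiber then has at least
two points, of which at most one is critical. So each point of $\Sigma$ has a
preimage in $\Sigma$, and $f$ permutes $\Sigma$. A point of $\Sigma$ is thus
periodic, and cannot be a critical value. All of its $d$ preimages lie in
$\Sigma$, which is absurd.

Suppose that $f$ has one critical point, and let $z\in\Sigma$. If $z$ is
postcritical, its orbit is infinite and avoids the critical point, so it lies in
$\Sigma$. Otherwise $f^{-n}(z)\subset\Sigma$ for all $n$. Both are impossible.
\end{proof}

Call a nonzero polynomial $Q$ \emph{semi-invariant} if $Q\circ F=RQ$, where $R$
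lies in the multiplicative group generated by $\Kb^*$ and the polynomials
$X_0-c$, $Y_0-c$ with $c$ critical.

\begin{lemma}\label{semi}
Every semi-invariant polynomial is constant.
\end{lemma}

\begin{proof}
We induct on the last variable occurring in $Q$. First let
$Q\in\Kb[X_0,Y_0]$, and let $x$ be transcendental over $\Kb$. A non-critical $y$
is a root of $Q(x,\cdot)$ if and only if $f(y)$ is a root of $Q(f(x),\cdot)$.
These two polynomials have the same number $\nu$ of distinct roots outside
$\Kb$. Hence $\nu=d\nu$, and $\nu=0$. They have the same roots in $\Kb$, and
there are none by Lemma \ref{finite}. So $Y_0$ does not occur in $Q$, and by
symmetry neither does $X_0$.

Now let the last variable be $X_r$, with $r\ge1$ and degree $B\ge1$. The case of
$Y_r$ is the same, with the letters exchanged. The leading coefficient of $Q$ in
$X_r$ is semi-invariant, so we may take it to be $1$. Then $R=f'(X_0)^B$.

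Let $\rho_1,\dots,\rho_B$ be the roots of $Q$ as a polynomial in $X_r$.
Composing its coefficients with $F$ replaces each $\rho_i$ by
$f'(X_0)\rho_i+E_r$. For $k\ge1$, the $k$th elementary symmetric function
$\sigma_k$ of the differences $\rho_i-\rho_j$, $i\ne j$, is a polynomial in the
earlier variables, and $\sigma_k\circ F=f'(X_0)^k\sigma_k$. By induction
$\sigma_k$ is constant, and therefore zero. So all the roots equal one element
$\rho$, and some $A=\rho^{p^e}$ is a polynomial. With $e\ge0$ minimal, we have
\begin{equation}\label{cocycle}
A\circ F=f'(X_0)^{p^e}A+E_r^{p^e}.
\end{equation}

Suppose that $e\ge1$. Then $A$ is not a $p$th power, so there is a last variable
$Z$ with $A_Z=\partial A/\partial Z\ne0$. Let $Z_0\in\{X_0,Y_0\}$ belong to the
family of $Z$. Differentiating \eqref{cocycle} gives
\[f'(Z_0)\,(A_Z\circ F)=f'(X_0)^{p^e}A_Z.\]
By induction $A_Z$ is constant, and the degrees of the two sides disagree. Thus
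$e=0$.

If $r\ge2$, differentiate \eqref{cocycle} with respect to $X_{r-1}$. By
\eqref{chain}, we find that $f'(X_0)$ divides $f''(X_0)X_1+\dot f'(X_0)$. This
is impossible, since $f''$ is nonzero and of smaller degree than $f'$.

If $r=1$, then $A\ne0$ because $\dot f\ne0$. Let $A$ have degree $k$ and leading
coefficient $\lambda$ in $X_0$. From \eqref{cocycle} we get $dk=d-1+k$ and
$\lambda\circ F=d\lambda$. By induction $\lambda$ is constant. So $d=1$ in $K$,
contrary to $2\le d<p$.
\end{proof}

\begin{lemma}\label{periodic}
Let $V$ be an irreducible subvariety of the affine space on
$X_0,Y_0,\dots,X_r,Y_r$, with $F^\ell(V)\subset V$ for some $\ell\ge1$. If $V$
dominates the $(X_0,Y_0)$-plane, then $V$ is the whole space.
\end{lemma}

\begin{proof}
If not, let $Z$ be the first variable that is algebraic on $V$ over the earlier
ones. After forgetting the later variables, $V$ becomes a hypersurface
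dominating the space of the earlier variables. The same is true of the closure
of each $F^i(V)$. Let $Q$ be a reduced equation for the union of these finitely
many hypersurfaces.

Then $Q$ divides $Q\circ F$ and has the same degree in $Z$, so $Q\circ F=RQ$
with $R$ free of $Z$. At a zero of $R$ with $f'(X_0)f'(Y_0)\ne0$, the map $F$
lands in the common zero set of the coefficients of $Q$ in $Z$. That set has
codimension at least two, and $F$ is \'etale at such a point. So there are no
such zeros. Thus $Q$ is semi-invariant, contradicting Lemma \ref{semi}.
\end{proof}

\subsection{Differential equations along orbits}
We next pass from infinitely many solutions to an arithmetic progression of
solutions.

\begin{lemma}\label{analytic}
Let $\omega,\eta\in K_v^*$ have absolute value less than $1$, and let
$\Phi\in K_v[[W,Z]]$ converge near the origin. Suppose that
$\Phi(\omega^{d^n},\eta^{d^n})=0$ for all $n$ in an infinite set $\mathcal N$.
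Then the same holds on an infinite arithmetic progression containing infinitely
many elements of $\mathcal N$.
\end{lemma}

\begin{proof}
If $\omega$ and $\eta$ are multiplicatively dependent, then
$\omega=\zeta\pi^i$ and $\eta=\zeta'\pi^j$, with $\zeta,\zeta'$ roots of unity
and $i,j>0$. On a suitable progression $\zeta^{d^n}$ and $\zeta'^{d^n}$ are
constant. We obtain a power series in one variable whose zeros accumulate at
$0$, and it vanishes identically.

Suppose that $\omega$ and $\eta$ are independent. We claim that $\Phi=0$. If
not, then by Weierstrass preparation we may replace $\Phi$ by a nonzero
polynomial in $Z$ over the field of convergent Laurent series in $W$. Among all
such polynomials vanishing at infinitely many of our points, take $\Phi$ monic
of least degree $m$; clearly $m\ge1$. Pass to a sequence of solutions $N=d^n$
that converges to some $\lambda\in\mathbb Z_p^*$ and is constant modulo the
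number of roots of unity in $K_v$. After division by $\eta^{mN}$, the equation
reads
\begin{equation}\label{sum}
\sum_\gamma c_\gamma\gamma^N=0,\qquad c_1=1.
\end{equation}
Here $\gamma$ runs over $1$ and the distinct elements $\omega^i\eta^{-j}$, with
$1\le j\le m$ and $i$ bounded below.

Fix $r\ge1$ and $p^e>r$. The element
$c_\gamma^{(r)}=D_r(c_\gamma\gamma^N)/\gamma^N$ depends only on $N$ modulo
$p^e$, so it is the same for all large $N$ in our sequence. Moreover
$|c_\gamma^{(r)}|\le C_r|c_\gamma|$ and $c_1^{(r)}=0$. Applying $D_r$ to
\eqref{sum} therefore gives a relation of degree less than $m$, and so every
$c_\gamma^{(r)}$ vanishes. It follows that, for each $e$, the elements
$c_\gamma\gamma^N$ are $p^e$th powers once $N$ is large. Thus
\begin{equation}\label{rational}
\ord_v c_\gamma+\lambda\ord_v\gamma=0\qquad\text{whenever }c_\gamma\ne0.
\end{equation}

Choose $\gamma_0$ of least order with $c_{\gamma_0}\ne0$, and divide \eqref{sum}
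by $\gamma_0^N$. Let $\epsilon$ generate the infinite cyclic group of units of
the form $\omega^i\eta^j$. The terms with $\ord_v\gamma=\ord_v\gamma_0$
contribute $R(\epsilon^N)$, for a nonzero Laurent polynomial $R$. As $R$ has
finitely many roots, other terms must be present. Hence \eqref{rational} shows
that $\lambda=a/b$ for some nonzero integers $a,b$.

By convergence, the other terms have order at least $N-O(1)$, and so does
$R(\epsilon^N)$. Write $\epsilon=\zeta\epsilon_1$, with $\zeta$ a root of unity
and $0<|\epsilon_1-1|<1$. The sequence $\epsilon^N$ converges to a root
$\epsilon_*$ of $R$, and $\ord_v(\epsilon^N-\epsilon_*)\gg N$. On the other
hand,
\[\ord_v(\epsilon^N-\epsilon_*)=\ord_v(\epsilon_1^{N-\lambda}-1)
=p^{\ord_p(N-\lambda)}\ord_v(\epsilon_1-1).\]
So $bd^n-a=kp^e$ has infinitely many solutions $(n,e,k)$ with $k$ bounded. This
contradicts the theorem of Siegel and Mahler that $x+y=1$ has finitely many
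solutions in a finitely generated subgroup of $\mathbb Q^*$
\cite[Theorem D.8.1]{HS}.
\end{proof}

We now allow any $\kappa$. If $x\in K^\kappa$, then $D_ix=0$ unless
$\kappa\mid i$. By a \emph{differential polynomial} we mean a polynomial $P$
over $K^{\rm sep}$ in the variables $X_i,Y_i$ with $\kappa\mid i$. We write
$P[x,y]$ for its value at $X_i=D_ix$, $Y_i=D_iy$.

\begin{proposition}\label{ode}
Let $a,b$ lie in orbits of critical points, and let $P$ be a nonzero
differential polynomial.
\begin{itemize}
\item[(i)] If $P[a_n,b_n]=0$ for all $n$ in an infinite set $\mathcal N$, then
some irreducible curve, periodic under $f\times f$, contains $(a_n,b_n)$ for
infinitely many $n\in\mathcal N$.
\item[(ii)] If $P$ involves only the $X_i$, then $P[a_n]\ne0$ for all large $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $D_{\kappa i}(x^\kappa)=(D_ix)^\kappa$, taking $\kappa$th roots of $a$,
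$b$ and the coefficients of $f$ reduces us to $\kappa=1$. Enlarge $K$ to contain
the coefficients of $P$, and let $v$ be a place at which both orbits are
unbounded.

As $p\nmid d$, the series $f^n(z)^{-1/d^n}=z^{-1}+\cdots$ converge uniformly for
large $|z|$. The inverse of the limit is a convergent Laurent series
$\psi(W)=\sum_{k\ge-1}\psi_kW^k$ over $K_v$ with $f(\psi(W))=\psi(W^d)$; compare
\cite{In}. After shifting $n$, we have $a_n=\psi(\omega^N)$ and
$b_n=\psi(\eta^N)$, where $N=d^n$ and $\omega,\eta\in K_v^*$ are small.

Let $r$ be the largest index occurring in $P$, and let $p^e>r$. Restrict $n$ to
a progression, meeting $\mathcal N$ infinitely often, on which $N$ is constant
modulo $p^e$. For $i\le r$, the quotient $D_i(\psi_k\omega^{kN})/\omega^{kN}$ is
then independent of $n$, and its absolute value is at most $C_i|\psi_k|$. So
$D_ia_n$ is the value at $\omega^N$ of a fixed convergent Laurent series, and
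likewise $D_ib_n$ at $\eta^N$. By Lemma \ref{analytic}, $P[a_n,b_n]=0$ on a
progression meeting $\mathcal N$ infinitely often. Let $\ell$ be its common
difference.

The points $(D_ia_n,D_ib_n)_{i\le r}$, with $n$ in this progression, form an
orbit of $F^\ell$. The Zariski closures of its tails stabilize, and $F^\ell$
permutes the components of the limit. One component $V$ contains the points for
infinitely many $n\in\mathcal N$. It is periodic, and $P$ vanishes on it. By
Lemma \ref{periodic}, the closure of its image in the plane is a curve. This
proves (i).

For (ii), run the same argument with the $X_i$ alone. It gives a proper periodic
subvariety $V\subset\mathbb A^{r+1}$ dominating the $X_0$-line. Then
$V\times\mathbb A^{r+1}$ contradicts Lemma \ref{periodic}.
\end{proof}

\section{Common Zeros and Related Results}\label{zeros}

For a place $w$ of a finite separable extension $L/K$, with residue field $k_w$,
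put $\deg w=[k_w:\F_p]/[L:K]$. The height
$h(x)=\sum_w\max(0,\ord_wx)\deg w$ of $x\in L^*$ does not depend on $L$. The
total degree of a finite set of places of $K$ differs from that of the places of
$L$ above them by an amount bounded in terms of $L$. The canonical height $\hh$
satisfies $h(a_n)=d^n\hh(a)+O(1)$, and it is positive on critical orbits by (2).

Suppose that a differential polynomial $P$ has total degree at most $M$ in each
family of variables. Outside a fixed finite set of places, all its coefficients
and all the $D_ia_n$, $D_ib_n$ are integral. At the remaining places we have
$|D_ix|\le C_i|x|$. Counting poles, we obtain
\begin{equation}\label{height}
h(P[a_n,b_n])\le Md^n\bigl(\hh(a)+\hh(b)\bigr)+O(1)
\end{equation}
whenever $P[a_n,b_n]\ne0$. The term $\hh(b)$ may be omitted if $P$ involves only
the $X_i$.

\begin{proof}[Proof of Theorem \ref{gcd}]
Fix $r\ge1$. Let $m$ be the number of variables $X_i,Y_i$ with $1\le i\le r$ and
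$\kappa\mid i$; we call these the higher variables. Set $X_i=Y_i=0$ when
$\kappa\nmid i$. Choose $B$, depending only on $r$ and $m$, such that
\[\binom{B+r+m}{m}\le2\binom{B+m}{m}.\]
Next fix $j\ge1$, and put $s=d^j$, $L=K(f^{-j}(\alpha))$ and
$M=\lfloor s\sqrt{2(r+1)}\rfloor$.

We seek a polynomial $P$ over $L$, of degree at most $M$ in each of $X_0,Y_0$
and of total degree at most $B$ in the higher variables, with the following
property. For all $\beta,\gamma\in f^{-j}(\alpha)$, the substitution
\begin{equation}\label{subst}
X_0=\beta-\sum_{i=1}^r(X_i-D_i\beta)u^i,\qquad
Y_0=\gamma-\sum_{i=1}^r(Y_i-D_i\gamma)u^i
\end{equation}
makes $P$ divisible by $u^{r+1}$. After this substitution, the coefficients of
$1,u,\dots,u^r$ have degree at most $B+r$ in the higher variables. So we have at
most $s^2(r+1)\binom{B+r+m}{m}$ linear equations in $(M+1)^2\binom{B+m}{m}$
unknowns, and there is a solution $P\ne0$.

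Put $x=a_{n-j}$ and $y=b_{n-j}$. Discard the finitely many places of $L$ where
$dt$ has a zero or pole, or where $t$, $a$, $b$, $\alpha$ or a coefficient of
$f$ or $P$ has a pole. Let $w$ be a remaining common zero of $a_n-\alpha$ and
$b_n-\alpha$. Then $x-\beta$ and $y-\gamma$ vanish at $w$ for some
$\beta,\gamma\in f^{-j}(\alpha)$. The element $\tau=t-t(w)$ is a uniformizer of
$L_w$, and Taylor's formula gives
\[\sum_{i\ge0}D_i(x-\beta)(-\tau)^i=(x-\beta)(w)=0.\]
The same holds for $y-\gamma$. Thus the derivatives of $x$ and $y$ satisfy
\eqref{subst} modulo $\tau^{r+1}$, with $u=-\tau$. Hence
$\ord_wP[x,y]\ge r+1$. If $P[x,y]\ne0$, then \eqref{height} shows that the
common zeros have total degree at most
\[\Bigl(\sqrt{\frac2{r+1}}+\frac Bs\Bigr)d^n\bigl(\hh(a)+\hh(b)\bigr)+O(1).\]

Suppose that this total degree exceeds $\delta d^n$ for some $\delta>0$ and all
$n$ in an infinite set $\mathcal N$. Choosing first $r$ and then $j$ large, we
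find that $P[a_{n-j},b_{n-j}]=0$ for all large $n\in\mathcal N$. Apply
Proposition \ref{ode}, and take the image of the resulting curve under
$(f\times f)^j$. We get an irreducible periodic curve $C$ containing
$(a_n,b_n)$ for infinitely many $n\in\mathcal N$. In particular $C$ is defined
over $K$.

The value at $(\alpha,\alpha)$ of an equation for $C$ vanishes at infinitely
many places, so $(\alpha,\alpha)\in C$. Since $C$ is periodic and $\alpha$ has
infinite orbit, $C$ contains infinitely many points of the diagonal. So $C$ is
the diagonal, contrary to $a_n\ne b_n$.
\end{proof}

If $\alpha$ and the coefficients of $f$ are all $p$th powers, we may replace
them by their $p$th roots without changing the Galois action on $T$. Until the
end of Section \ref{max} we therefore assume that
\begin{equation}\label{normal}
\kappa=1\quad\text{or}\quad\alpha\notin K^p,
\end{equation}
and that $\alpha$ has infinite orbit and is not postcritical. These assumptions
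persist when we replace $K$ by a finite separable extension and $\alpha$ by an
iterated preimage.

\begin{proposition}\label{simple}
For each critical point $c$, the simple zeros of $c_n-\alpha$ have total degree
$d^n\hh(c)+o(d^n)$.
\end{proposition}

\begin{proof}
Since $h(c_n-\alpha)=d^n\hh(c)+O(1)$, it suffices to show that
\[e_n=\sum_w\max\bigl(0,\ord_w(c_n-\alpha)-1\bigr)\deg w\]
is $o(d^n)$. This sum does not decrease when $K$ is enlarged. We use the
inequality $\ord_wD_1x\ge\ord_wx-1-\ord_w(dt)$. If $\kappa>1$, then
$D_1(c_n-\alpha)=-D_1\alpha\ne0$, and $e_n$ is bounded.

Let $\kappa=1$, and fix $j$. There is a nonzero $P(X_0,X_1)$ of degree at most
$\sqrt{2d^j}$ that vanishes at the $d^j$ points $(\beta,D_1\beta)$ with
$\beta\in f^{-j}(\alpha)$. Put $x=c_{n-j}$, so that
$c_n-\alpha=\prod_\beta(x-\beta)$. At a zero $w$ of this product, let
$k=\max_\beta\ord_w(x-\beta)\ge1$. As the $\beta$ are distinct,
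\[\ord_w(c_n-\alpha)\le k+C_w,\qquad\ord_wP[x]\ge k-1-C_w,\]
where $C_w$ is independent of $n$ and is zero for almost all $w$. For large $n$
we have $P[x]\ne0$ by Proposition \ref{ode}(ii). Then
$e_n\le\sqrt{2d^j}\,d^{n-j}\hh(c)+O(1)$ by \eqref{height}. Since $j$ is
arbitrary, the result follows.
\end{proof}

Fix a critical point $c^*$ of largest canonical height. Call a zero of
$f^n(c^*)-\alpha$ \emph{isolated} if it is simple and is not a zero of
$f^m(c)-\alpha$ for any other pair $(c,m)$ with $c$ critical and $1\le m\le n$.

\begin{corollary}\label{isolated}
The zeros of $f^n(c^*)-\alpha$ that are not isolated have total degree $o(d^n)$.
\end{corollary}

\begin{proof}
The multiple zeros are covered by Proposition \ref{simple}. Fix $k\ge1$. The
elements $f^m(c)-\alpha$ with $m\le n-k$ have total height $O(d^{n-k}+n)$,
uniformly in $k$. For $m=n-i$ with $0\le i<k$, apply Theorem \ref{gcd} to
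$a=f^i(c^*)$ and $b=c$. Its hypothesis holds for $i\ge1$ because
$\hh(a)>\hh(b)$, and for $i=0$ because then $c\ne c^*$. Now let $k\to\infty$.
\end{proof}

\section{Maximality and Proof of the Main Theorem}\label{max}

We will use the following standard description of inertia.

\begin{lemma}\label{inertia}
Let $g\in K[z]$ be monic and separable. Let $g$ and $c\in K$ be integral at $w$,
with $\ord_wg(c)=1$. Suppose that $c$ is the only multiple root of $g$ modulo
$w$, with multiplicity $e<p$. Then inertia at $w$ acts on the roots of $g$
through an $e$-cycle on the roots congruent to $c$.
\end{lemma}

\begin{proof}
By Hensel's lemma, $g$ is the product over $K_w$ of a factor with separable
reduction and a factor of degree $e$ that is Eisenstein in $z-c$. Inertia fixes
the roots of the first. It acts transitively and tamely on those of the second.
\end{proof}

\begin{proposition}\label{section}
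Assume \textup{(1)}, and that $f^n(z)-\alpha$ is irreducible for every $n$. Then
for all large $n$ and all $\beta\in f^{-n}(\alpha)$, the Galois group
$\Gamma_\beta$ of $f(z)-\beta$ over $K(\beta)$ is $S_d$.
\end{proposition}

\begin{proof}
Let $\delta_\beta\in K(\beta)^*$ be the product of $x-y$ over the ordered pairs
of distinct roots $x,y$ of $f(z)-\beta$ whose transposition lies in
$\Gamma_\beta$. By irreducibility, the number $k_n$ of such pairs does not
depend on $\beta$, and $\Delta_n=\prod_\beta\delta_\beta$ is the norm of
$\delta_\beta$ to $K$. We must show that $k_n=d(d-1)$.

Put $\log|x|_w=-\ord_w(x)\deg w$ and $\mathcal H=\sum_c\hh(f(c))>0$, where $c$
runs over the critical points. Let $S$ be a finite set of places of $K$, outside
which $f$ and $\alpha$ are integral and the critical values are pairwise
incongruent.

The norm of $f(c)-\beta$ is $f^{n+1}(c)-\alpha$. So above each simple zero
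$w\notin S$ of the latter there is a simple zero $w'$ of $f(c)-\beta$ in
$K(\beta)$. Different $c$ give different $w'$. By Lemma \ref{inertia},
$\Gamma_\beta$ contains the transposition of the two roots congruent to $c$, and
so $\delta_\beta$ vanishes at $w'$. As $\delta_\beta$ is integral outside $S$,
Proposition \ref{simple} and the product formula give
\begin{equation}\label{lower}
\sum_{w\in S}\log|\Delta_n|_w\ge d^n(\mathcal H-o(1)).
\end{equation}
In particular $k_n>0$ for large $n$.

For an upper bound, let $\pi\colon Y\to\mathbb P^1$ be the Galois closure of
$f$, and let $z_1,\dots,z_d\in K(Y)$ be the roots of $f(z)=\pi$. The cover is
tame, so its geometric group is generated by the inertia groups at finite
points. It is transitive and generated by transpositions, and hence is $S_d$.
Thus $Y$ is geometrically irreducible, and its points above $\beta$ are the
orderings of $f^{-1}(\beta)$.

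Give $\pi^*\mathcal O(1)$ the pullback of the canonical metric of $f$. This
metric is semipositive, and $Y$ has height zero for it. By Gubler's theorem
\cite[Theorem 1.1]{Gu}, the Galois orbits of any sequence of distinct points
$y\in Y(\Kb)$ with $\hh(\pi(y))\to0$ are equidistributed, on the Berkovich curve
of $Y$ at $w$, for the associated probability measure $\nu_w$. By the projection
formula, $\nu_w$ is $S_d$-invariant and $\pi_*\nu_w$ is the equilibrium measure
$\mu_w$ of $f$. Since $f$ is monic,
\[\int\log|z-a|_w\,d\mu_w(z)=g_w(a):=\lim_{n\to\infty}d^{-n}\log^+|f^n(a)|_w;\]
see \cite[Chapter 10]{BR}. We also have
$\prod_{i\ne j}(z_i-z_j)=\pm d^d\prod_c(\pi-f(c))$. By symmetry,
\[\int\log|z_1-z_2|_w\,d\nu_w=\frac1{d(d-1)}\sum_cg_w(f(c)).\]

Now $(k_nd^n)^{-1}\log|\Delta_n|_w$ is the average of $\log|z_1-z_2|_w$ over a
Galois-stable set of points above $f^{-n}(\alpha)$. These points have height
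$d^{-n}\hh(\alpha)$. The function is bounded above on them, uniformly in $n$,
and its truncations from above are upper semicontinuous. So the average is at
most the integral plus $o(1)$. Since $\sum_{w\in S}g_w(f(c))=\hh(f(c))$, we
obtain
\[\sum_{w\in S}\log|\Delta_n|_w\le
k_nd^n\Bigl(\frac{\mathcal H}{d(d-1)}+o(1)\Bigr).\]
With \eqref{lower} this gives $k_n\ge d(d-1)-o(1)$, and $k_n$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A subgroup of index $i$ in $\Aut(T)$ has at most $i$ orbits on each level, so
finite index implies eventual stability.

Conversely, suppose that $(f,\alpha)$ is eventually stable, and make the
reductions of Sections \ref{indep} and \ref{zeros}. The number of irreducible
factors of $f^n(z)-\alpha$ is nondecreasing, so it is constant for $n\ge n_0$.
For each $\beta_0\in f^{-n_0}(\alpha)$, all the polynomials $f^m(z)-\beta_0$ are
then irreducible over $K(\beta_0)$. We show that the kernel $H_n$ of
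$G_n\to G_{n-1}$ is all of $S_d^{\,d^{n-1}}$ for large $n$, which gives finite
index.

Fix $\beta_0$. By Proposition \ref{simple}, the zeros of
$f^{n-n_0}(c^*)-\beta_0$ in $K(\beta_0)$ have total degree $\gg d^n$. By
Corollary \ref{isolated}, for large $n$ one of them lies above an isolated zero
$w$ of $f^n(c^*)-\alpha$. We may choose $w$ so that $f$ and $\alpha$ are
integral there, and distinct critical points are incongruent.

A root $z$ of $f^n(z)-\alpha$ modulo $w$ is multiple only if $f^i(z)\equiv c$
for some $i<n$ and some critical $c$. Then $f^{n-i}(c)\equiv\alpha$, which
forces $i=0$ and $c=c^*$. So $c^*$ is the only multiple root, and it is double.
In the same way, $f^m(z)-\alpha$ is separable modulo $w$ for every $m<n$. By
Lemma \ref{inertia}, $G_n$ contains the transposition of the two roots congruent
to $c^*$. Their images under $f$ are congruent, and hence equal. Their image
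under $f^{n-n_0}$ is congruent to $\beta_0$, and hence equals $\beta_0$.

Thus $H_n$ contains a transposition within one fiber $f^{-1}(\beta)$, where
$\beta\in f^{-(n-1)}(\alpha)$ lies above $\beta_0$. These $\beta$ are all
conjugate, so the same holds for each of them. By Proposition \ref{section},
applied to $\beta_0$ over $K(\beta_0)$, the stabilizer of $\beta$ acts on its
fiber as $S_d$. Conjugating, we find that $H_n$ contains every transposition
within that fiber. As $\beta_0$ was arbitrary, $H_n=S_d^{\,d^{n-1}}$.

For the last assertion we return to the original field. Fix $n$. At all but
finitely many places in $P_f(a_0,\alpha)$, the polynomial $f^n(z)-\alpha$ has a
root in the residue field. By Chebotarev's theorem, the upper density of
$P_f(a_0,\alpha)$ is at most the proportion of elements of $G_n$ that fix a
root. This is at most $[\Aut(T):G_\infty]$ times the corresponding proportion in
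$[S_d]^n$, and the latter tends to zero \cite[Lemma 4.3]{Od}.
\end{proof}

\begin{remark}
The argument also applies to $f(z)=z^d+c$, with $c$ nonconstant, $p>d$, and the
$d$th roots of unity in $K$. An isolated zero now gives a $d$-cycle on a single
fiber, so Proposition \ref{section} is not needed. Since $(f,0)$ is eventually
stable by \cite{HJM}, the Galois groups of the iterates have bounded index in
the iterated wreath products of $\mathbb Z/d\mathbb Z$. This is the function
field form of the consequence of the $abc$ conjecture noted in
\cite[Section 4]{HJM}; compare \cite{Hi,CHT}.
\end{remark}

\section{The Case of Monic Polynomials over $\F_q[t]$}\label{count}

In this section $K=\F_q(t)$, and $f$ runs over the polynomials of Theorem
\ref{most}. By ``almost all'' we mean a proportion tending to $1$ as
$H\to\infty$. That theorem follows at once from Theorem \ref{main} and the next
two lemmas.

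\begin{lemma}\label{escape}
For almost all $f$, conditions \textup{(1)} and \textup{(2)} hold, and $0$ has
infinite orbit and is not postcritical.
\end{lemma}

\begin{proof}
We work at the infinite place, and put $R=|t|^H$. Write $f(z)=t^{dH}g(z/t^H)$,
where $g=z^d+u_1z^{d-1}+\dots+u_d$. As $H\to\infty$, the vectors $u$ become
equidistributed in $\F_q[[1/t]]^d$. The critical values $b_1,\dots,b_{d-1}$ of
$g$ are integral. They lie in a fixed finite extension of $\F_q((1/t))$, since
there are finitely many extensions of degree less than $p$. Let $M$ be the order
of the multiplicative group of its residue field, and put
\[\Theta(u)=u_d\prod_ib_i\prod_{i\ne j}(b_i^M-b_j^M).\]
This is a polynomial in $u$. It is nonzero, because the critical values of
$z^d-dz+s$ are the distinct monic linear polynomials $s-(d-1)\zeta$, with
$\zeta^{d-1}=1$. So its zero set has Haar measure zero. It therefore suffices to
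treat those $f$ with $|\Theta(u)|\ge\delta$, for fixed $\delta>0$ and large $H$.
Every factor of $\Theta(u)$ then has absolute value at least $\delta$.

For $|z|>R$, induction on $n$ gives $|f^n(z)/z^{d^n}-1|\le R/|z|$. The critical
values $v_i=t^{dH}b_i$ of $f$, and also $f(0)$, have absolute value at least
$\delta R^d>R$. This proves (2) and both claims about $0$.

Suppose that $f^n(v_i)=f^n(v_j)$, with $i\ne j$ and $n\ge0$. Then
$|(b_i/b_j)^{d^n}-1|\le R^{1-d}/\delta$. In particular $b_i/b_j$ is a unit, and
$(b_i/b_j)^M$ is a principal unit. Raising to the power $d^n$ is an isometry on
principal units, so
\[|b_i^M-b_j^M|\le R^{1-d}/\delta<\delta.\]
This contradiction proves (1).
\end{proof}

\begin{lemma}\label{stable}
For almost all $f$, every iterate of $f$ is irreducible over $K$.
\end{lemma}

\begin{proof}
Call a prime $\mathfrak p$ of $\F_q[t]$ \emph{useful} if the reduction $\bar f$
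has $0$ and some $b\ne0$ in the residue field as simple roots, and $\bar f-b$ is
irreducible. Suppose that $f$ is irreducible and has a useful prime. For
$n\ge1$, the element $b$ is a simple root of $\bar f^n$, and it lifts to a root
$\beta\in K_{\mathfrak p}$ of $f^n$. The polynomial $f(z)-\beta$ is irreducible
over $K_{\mathfrak p}$, and hence over $K(\beta)$. So if $f^n$ is irreducible,
then so is $f^{n+1}$.

It remains to count. Consider the family
\[z(z-b)k(z)-b,\qquad k\text{ monic of degree }d-2,\]
which is parametrized by $\mathbb A^{d-1}$. On the line $k=z^{d-2}$ it is
Eisenstein at $b=0$, so its geometric monodromy group contains a $d$-cycle. Let
$\F_Q$ contain the constant field of its splitting field. By Chebotarev's
theorem for varieties over finite fields \cite[Section 9.7]{KS}, a proportion at
least $1/d!-o(1)$ of the $Q^{d-1}$ members over $\F_Q$ are irreducible, as
$Q\to\infty$. Only $O(Q^{d-2})$ members have $b\,k(0)k(b)=0$, and each
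polynomial $\bar f=z(z-b)k(z)$ arises from at most $d$ pairs $(b,k)$.

Hence a prime of norm $Q$ is useful for a proportion $\gg1/Q$ of the $Q^d$
possible reductions, provided that its degree is a large multiple of a fixed
integer. The sum of $1/Q$ over these primes diverges. For large $H$, the
reductions of $f$ modulo any fixed finite set of primes are independent and
uniformly distributed. So almost all $f$ have a useful prime. For the same
reason, almost all $f$ are irreducible modulo some prime.
\end{proof}

\end{document}
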